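\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amscd}

\def\OO{{\mathcal O}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\hS{\hat{\mathcal{S}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Regularity on abelian varieties without Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{\bf Introduction}

This note gives a short proof of the $M$-regularity criterion of Pareschi and Popa
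\cite{pp1}, the counterpart on abelian varieties of the Castelnuovo-Mumford criterion
for global generation. The proof applies one dimension count to each of the two
projections from the product of an abelian variety and its dual. It works in every
characteristic, and it does not use Mukai's inversion theorem, derived categories or
Grothendieck duality.

Fix a $g$-dimensional abelian variety $X$ over an algebraically closed field $k$.
Write $\hat X$ for the dual variety, $\cP$ for the normalized Poincar\'e bundle, and
$p$, $q$ for the projections of $X\times\hat X$ onto $X$ and $\hat X$. For a coherent
sheaf $\F$ on $X$ put $R^i\hS(\F)=R^iq_*(p^*\F\otimes\cP)$. One says that $\F$ is
\emph{$M$-regular} when
$$\codim\Supp R^i\hS(\F)>i\quad\text{for all } i>0.$$
The main theorem of \cite{pp1} (Theorem 2.4 there) is the following.

\begin{introtheorem}{\bf ($M$-regularity criterion)}
Suppose that $\F$ and $L$ are $M$-regular coherent sheaves on $X$, and that $L$ is a
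line bundle on a subvariety $Y\subseteq X$. Then global sections generate $\F\otimes L$.
\end{introtheorem}

The point is to show that no hyperplane in a fiber of $\F$ contains the values of all
sections of a general ${\rm Pic}^0$-twist of $\F$. At the origin, a hyperplane is given
by a surjection $\F\to k(0)$, and we look at the maps
$$H^g\big(\hat X,\,q_*(p^*\F\otimes\cP)\big)\longrightarrow
H^g\big(X\times\hat X,\,p^*\F\otimes\cP\big)\longrightarrow
H^g\big(\{0\}\times\hat X,\,\OO\big).$$
The first is onto because the higher direct images under $q$ have small support, which
is the hypothesis. The second is onto because the direct images under $p$ have finite
support. As the last group is non-zero, the sheaf map
$q_*(p^*\F\otimes\cP)\to\OO_{\hat X}$ is non-zero, and this produces the sections.

In \cite{pp1} the criterion is derived from a theorem on multiplication maps, which
extends work of Mumford, Kempf and Lazarsfeld on vector bundles. Here that theorem is not
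needed for the criterion. We obtain it afterwards, together with the accompanying
vanishing statement (\cite{pp1} Theorem 2.5 and Proposition 2.9), again without Fourier
inversion.

\begin{introtheorem}{\bf (Multiplication maps)}
Suppose that $\F$ is $M$-regular and that $H$ is a vector bundle on $X$ satisfying I.T.
with index $0$. Then $\F\otimes H$ satisfies I.T. with index $0$, and $H^0(\F\otimes H)$
is spanned by the images of the multiplication maps
$$m_\xi:H^0(\F\otimes P_\xi)\otimes H^0(H\otimes P_\xi^\vee)\longrightarrow H^0(\F\otimes H)$$
as $\xi$ runs through any Zariski dense subset of $\hat X$.
\end{introtheorem}

All the earlier proofs of the criterion that we know rest on Mukai's equivalence
${\bf D}(X)\cong{\bf D}(\hat X)$ \cite{mukai}. The original one dualizes the
multiplication maps, moves them to $\hat X$ by the equivalence, and studies a spectral
sequence of Ext groups. A second proof, in \cite{pp3} \S5, starts from the fact that
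$\F$ is $M$-regular exactly when the transform of its derived dual is a torsion-free
sheaf placed in degree $g$ (\cite{pp3} Proposition 2.8). That fact depends on the
homological description of generic vanishing (\cite{hacon}, \cite{pp4}), on Grothendieck
duality, and on the Auslander-Buchsbaum theorem. The shortest earlier proof we know is
Schnell's (\cite{schnell} Proposition 33.1; cf. also \cite{pareschi2} \S3). It takes
torsion-freeness as the definition and applies the equivalence to morphisms
$\F\to k(x)$, so to reach the theorem as stated above it needs both Mukai's theorem and
the characterization just recalled. The proof below needs neither. It works directly with
the original definition and never dualizes $\F$.

Several of the individual steps come from earlier work. Testing generation against
morphisms $\F\to k(x)$ follows Schnell. The dimension count on $\hat X$ is the one
used for vanishing statements in \cite{pp1} Proposition 2.9 and \cite{pp3}
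Proposition 3.1. Comparing the two Leray spectral sequences of a product is Mumford's
method in \cite{mumford} \S8 and \S13, and Lemma \ref{top} is the opening step of his
computation of the cohomology of $\cP$, with coefficients in a sheaf. Multiplying
sections of opposite twists is classical, and is used in the same way in \cite{pp1}
Proposition 2.12. Reading multiplication maps as evaluation maps of a skew Pontrjagin
product is due to Pareschi (\cite{pareschi} Proposition 1.1). What we have not seen
elsewhere is that the right exactness in Lemma \ref{top} can take the place of both
inversion and duality.

Section 2 contains the whole proof of the criterion. Section 3 deals with
multiplication maps.

\medskip
\noindent
\textbf{Background and notation.}
Points are closed points, and $\dim\emptyset=-\infty$. The fiber of a coherent sheaf $\F$
at $x$ is $\F(x)=\F\otimes k(x)$. For $\xi\in\hat X$ and $x\in X$ we set
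$$P_\xi=\cP_{|X\times\{\xi\}},\qquad \hat P_x=\cP_{|\{x\}\times\hat X}.$$
A section $s$ of $\F\otimes P_\xi$ has a value $s(x)\in\F(x)$ once a basis of the line
$P_\xi(x)$ is chosen; the choice will never matter. A sheaf $\F$ \emph{satisfies I.T.
with index $0$} if $H^i(\F\otimes P_\xi)=0$ for all $i>0$ and all $\xi$.

The criterion uses three basic facts about abelian varieties.
\begin{itemize}
\item[(A)] A non-trivial line bundle algebraically equivalent to zero has no cohomology
in any degree (\cite{mumford} \S8 (vi), (vii)).
\item[(B)] $H^g(\hat X,\OO_{\hat X})\neq0$, since the canonical bundle is trivial. This
is our only use of Serre duality.
\item[(C)] Given $x\in X$, there are only finitely many $y\in X$ with
$\hat P_y\cong\hat P_x$.
\end{itemize}
Fact (C) does not require the biduality theorem. If $A$ is ample on $X$ and
$\phi_A:X\to\hat X$ is the associated isogeny, then
$\phi_A^*\hat P_y\cong t_y^*A\otimes A^\vee$, and only finitely many translations
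preserve $A$ (\cite{mumford} \S6, \S8).

From general sheaf cohomology we use the Leray spectral sequence, Grothendieck's vanishing
theorem above the dimension of the support (\cite{hartshorne} III.2.7), and the theorem
on formal functions in the following form (\cite{hartshorne} III.11.1, III.11.2). Let $f$
be a projective morphism and $\E$ a coherent sheaf on its source. Then $R^if_*\E=0$ when
$i$ exceeds the dimension of every fiber, and $(R^if_*\E)_y=0$ when the restrictions of
$\E$ to all infinitesimal neighborhoods of $f^{-1}(y)$ have vanishing $H^i$.

\section{\bf Mukai regularity and global generation via the two projections}

\begin{definition}[\cite{pp1} Definition 2.1]
A coherent sheaf $\F$ on $X$ is \emph{$M$-regular} if the sets
$S^i(\F)=\Supp R^i\hS(\F)$ satisfy $\dim S^i(\F)<g-i$ for every $i>0$.
\end{definition}

\begin{theorem}\label{criterion}
Suppose that $\F$ and $L$ are $M$-regular coherent sheaves on $X$, and that $L$ is a
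line bundle on a subvariety $Y\subseteq X$. Then global sections generate $\F\otimes L$.
\end{theorem}

The theorem will follow in a few lines from Proposition \ref{key}. We begin with the
dimension count.

\begin{lemma}\label{leray}
Let $f:Z\to B$ be a morphism of projective varieties, $\E$ a coherent sheaf on $Z$, and
$n$ an integer such that $\dim\Supp R^if_*\E<n-i$ for all $i>0$. Then the natural map
$H^n(B,f_*\E)\to H^n(Z,\E)$ is surjective. In particular $H^n(Z,\E)=0$ if also $n>\dim B$.
\end{lemma}
\begin{proof}
By the Leray spectral sequence, the cokernel has a filtration whose graded pieces are
subquotients of the groups $H^{n-i}(B,R^if_*\E)$ with $i>0$. These are zero by
Grothendieck's vanishing theorem.
\end{proof}

Fix a point $x\in X$. We normalize the Poincar\'e bundle at $x$ instead of the origin,
and use it to lift coherent sheaves $\G$ from $X$ to $X\times\hat X$:
$$Q:=\cP\otimes q^*\hat P_x^\vee,\qquad \G^\sharp:=p^*\G\otimes Q.$$
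The functor $\G\mapsto\G^\sharp$ is exact, and
\begin{equation}\label{sharp}
\G^\sharp_{|X\times\{\xi\}}\cong\G\otimes P_\xi,\qquad
k(x)^\sharp\cong\OO_{\{x\}\times\hat X},\qquad
R^iq_*\G^\sharp\cong R^i\hS(\G)\otimes\hat P_x^\vee.
\end{equation}

\begin{lemma}\label{top}
For every coherent sheaf $\G$ on $X$ and every $n>g$ we have
$H^n(X\times\hat X,\G^\sharp)=0$. Hence the functor
$\G\mapsto H^g(X\times\hat X,\G^\sharp)$ takes surjections to surjections.
\end{lemma}
\begin{proof}
The restriction of $Q$ to the fiber $p^{-1}(y)$ is $Q_y=\hat P_y\otimes\hat P_x^\vee$.
By (A) and (C), it has no cohomology for $y$ outside a finite set. Take such a $y$. The
restriction of $\G^\sharp$ to an infinitesimal neighborhood of $p^{-1}(y)$ is
$(\G/\mathfrak m_y^r\G)^\sharp$ for some $r$. This is an iterated extension of copies of
$k(y)^\sharp=Q_y$, so it has no cohomology either. By the theorem on formal functions, all
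the sheaves $R^ip_*\G^\sharp$ therefore have finite support, and they vanish for $i>g$.
So Lemma \ref{leray} applies to $p$ for every $n>g$. The last assertion follows from the
long exact cohomology sequence.
\end{proof}

\begin{proposition}\label{key}
Let $\F$ be $M$-regular, let $x\in X$, and let $\lambda$ be a non-zero linear form on
$\F(x)$. Then for every $\xi$ in some non-empty open set $U_\lambda\subseteq\hat X$ there
is a section $s\in H^0(\F\otimes P_\xi)$ with $\lambda(s(x))\neq0$.
\end{proposition}
\begin{proof}
View $\lambda$ as a surjection $\F\to k(x)$. It induces
$\lambda^\sharp:\F^\sharp\to\OO_{\{x\}\times\hat X}$, hence a map
$q_*\lambda^\sharp:q_*\F^\sharp\to\OO_{\hat X}$ and a commutative square
$$\begin{CD}
H^g(\hat X,q_*\F^\sharp) @>>> H^g(\hat X,\OO_{\hat X})\\
@VVV @VV{\cong}V\\
H^g(X\times\hat X,\F^\sharp) @>>> H^g(X\times\hat X,\OO_{\{x\}\times\hat X}).
\end{CD}$$
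By (\ref{sharp}), the $M$-regularity of $\F$ is exactly the hypothesis of
Lemma \ref{leray} for $q$, $\F^\sharp$ and $n=g$. So the left arrow is surjective. The
bottom arrow is surjective by Lemma \ref{top}, and its target is non-zero by (B). Thus
the top arrow is non-zero, and so $q_*\lambda^\sharp\neq0$.

This means that there are an open set $V\subseteq\hat X$ and a section $\sigma$ of
$\F^\sharp$ over $X\times V$ such that $u=\lambda^\sharp(\sigma)$ is a non-zero regular
function on $V$. Let $U_\lambda=\{\xi\in V\mid u(\xi)\neq0\}$. For $\xi\in U_\lambda$, the
restriction $s$ of $\sigma$ to $X\times\{\xi\}$ is a section of $\F\otimes P_\xi$ with
$\lambda(s(x))=u(\xi)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Nakayama's lemma, it is enough to show that for each $x\in Y$ no non-zero linear form
on $\F(x)\otimes L(x)$ kills the values of all global sections of $\F\otimes L$. As
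$L(x)$ is a line, such a form is a product $\lambda\otimes\mu$ of non-zero forms on
$\F(x)$ and $L(x)$. Apply Proposition \ref{key} to both. Since $\hat X$ is irreducible,
there is a $\xi\in U_\lambda$ with $-\xi\in U_\mu$. We get sections
$s\in H^0(\F\otimes P_\xi)$ and $t\in H^0(L\otimes P_\xi^\vee)$ with
$\lambda(s(x))\,\mu(t(x))\neq0$. Then $s\otimes t$ is a global section of $\F\otimes L$
whose value at $x$ is not killed by $\lambda\otimes\mu$.
\end{proof}

The proposition also shows that $M$-regular sheaves are continuously globally generated
(cf. \cite{pp1} Proposition 2.13, and \cite{schnell} for arbitrary dense sets).

\begin{corollary}\label{cgg}
If $\F$ is $M$-regular and $U\subseteq\hat X$ is Zariski dense, then the evaluation map
$\bigoplus_{\xi\in U}H^0(\F\otimes P_\xi)\otimes P_\xi^\vee\to\F$ is surjective.
\end{corollary}
\begin{proof}
The set $U$ meets every $U_\lambda$, so the map is surjective on every fiber.
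\end{proof}

\begin{remark}
The usual proof of Mukai's theorem starts from the finiteness of the support of the
sheaves $R^ip_*\cP$. It goes on to show that they vanish for $i<g$ and that $R^gp_*\cP$
has length one, and then it composes integral kernels (cf. \cite{mumford} \S13,
\cite{mukai}, \cite{schnell}). None of these later steps occurs above. They would
identify $H^g(X\times\hat X,\F^\sharp)$ with $\F(x)$, whereas a surjection is all that
generation requires.
\end{remark}

\section{\bf Multiplication maps and vanishing for tensor products}

This section also uses cohomology and base change, in the following form
(\cite{hartshorne} III.12.11, with descending induction for (b)). Let $f:Z\to B$ be a
projective morphism of varieties, $\E$ a coherent sheaf flat over $B$, and $\E_{|Z_b}$ its
restriction to the fiber over a point $b$.
\begin{itemize}
\item[(a)] If $H^i(\E_{|Z_b})=0$, then $R^if_*\E$ vanishes at $b$.
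\item[(b)] If $R^jf_*\E$ vanishes at $b$ for all $j>i$, then restriction to the fiber
gives an isomorphism $(R^if_*\E)(b)\cong H^i(\E_{|Z_b})$.
\end{itemize}
For the closed sets $V^i(\F)=\{\xi\mid H^i(\F\otimes P_\xi)\neq0\}$ this gives
$$S^i(\F)\subseteq V^i(\F)\subseteq\bigcup_{j\geq i}S^j(\F).$$
So, as is well known, $\F$ is $M$-regular if and only if $\dim V^i(\F)<g-i$ for all $i>0$.

\begin{theorem}\label{multiplication}
Suppose that $\F$ is $M$-regular and that $H$ is a vector bundle on $X$ satisfying I.T.
with index $0$. Then $\F\otimes H$ satisfies I.T. with index $0$, and for every Zariski
dense subset $U\subseteq\hat X$ multiplication of sections gives a surjection
$$\bigoplus_{\xi\in U}H^0(\F\otimes P_\xi)\otimes H^0(H\otimes P_\xi^\vee)
\longrightarrow H^0(\F\otimes H).$$
\end{theorem}
\begin{proof}
Let $d:X\times X\to X$ be the difference map $d(y,z)=y-z$, and put $\G=\F\boxtimes H$. We
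will apply Corollary \ref{cgg} to the skew Pontrjagin product $\E=d_*\G$. In the
coordinates $(y,y-z)$, the map $d$ is the second projection, and $\G$ is the pullback of
$\F$ from the first factor tensored with a vector bundle. Hence $\G$ is flat over $X$ via
$d$. Since $d^*P_\xi\cong P_\xi\boxtimes P_\xi^\vee$, the K\"unneth formula and the
hypothesis on $H$ give
\begin{equation}\label{kunneth}
H^i(X\times X,\G\otimes d^*P_\xi)\cong H^i(\F\otimes P_\xi)\otimes H^0(H\otimes P_\xi^\vee).
\end{equation}

\noindent
\emph{Claim 1.} {\it $R^jd_*\G=0$ for all $j>0$.}

\noindent
Suppose not, and let $m>0$ be the largest index with $\K:=R^md_*\G\neq0$. Choose
$x\in\Supp\K$, define $Q$ and $\sharp$ using this point, and consider on
$X\times X\times\hat X$ the sheaf
$$\N=p_{12}^*\G\otimes(d\times1)^*Q.$$
It is flat over $\hat X$ and restricts to $\G\otimes d^*P_\xi$ over $\xi$. By (a) and
(\ref{kunneth}), its $i$-th direct image on $\hat X$ is supported in $V^i(\F)$.
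Lemma \ref{leray} for the projection to $\hat X$ then gives $H^{g+m}(\N)=0$.

On the other hand, by flat base change and the projection formula, the Leray spectral
sequence for $d\times1$ reads
$$E_2^{ij}=H^i\big(X\times\hat X,(R^jd_*\G)^\sharp\big)\Longrightarrow H^{i+j}(\N).$$
Its terms vanish for $j>m$, and by Lemma \ref{top} also for $i>g$. Therefore
$H^{g+m}(\N)\cong H^g(\K^\sharp)$. There is a surjection $\K\to k(x)$, so by
Lemma \ref{top} this group surjects onto $H^g(\OO_{\hat X})\neq0$. This contradiction
proves the claim.

\noindent
\emph{Claim 2.} {\it The sheaf $\E$ is $M$-regular, its fiber at the origin is
$H^0(\F\otimes H)$, and the evaluation map $H^0(\E\otimes P_\xi)\to\E(0)$ is the
multiplication map $m_\xi$, up to a non-zero scalar.}

\noindent
By Claim 1 and the projection formula, $H^i(\E\otimes P_\xi)$ is the group in
(\ref{kunneth}). Thus $V^i(\E)\subseteq V^i(\F)$, and $\E$ is $M$-regular. The fiber
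$d^{-1}(0)$ is the diagonal, where $\G$ restricts to $\F\otimes H$. So Claim 1 and (b) give
\begin{equation}\label{fiber}
\E(0)\cong H^0(\F\otimes H),\qquad H^i(\F\otimes H)=0\ \text{ for } i>0.
\end{equation}
Under this isomorphism, evaluating a section of $\E\otimes P_\xi$ at $0$ means restricting
the corresponding section of $(\F\otimes P_\xi)\boxtimes(H\otimes P_\xi^\vee)$ to the
diagonal. That is the map $m_\xi$, and the claim follows.

The surjectivity in the theorem is now Corollary \ref{cgg} for $\E$, read on the fiber at
the origin. Finally, every twist $H\otimes P_\xi$ satisfies the same hypothesis as $H$, so
the vanishing in (\ref{fiber}) shows that $\F\otimes H$ satisfies I.T. with index $0$.
\end{proof}

\end{document}
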